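\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\def\xR{\mathbf{R}}
\def\les{\lesssim}
\def\p{\partial}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\sP{\mathsf{P}}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise Kato smoothing for water waves]{Pointwise Kato smoothing for rough water waves with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard, Burq and Zuily proved that two-dimensional gravity-capillary water waves in $C^0_t(H^{s+1/2}\times H^s)$, $s>5/2$, gain a quarter of a derivative in a weighted space-time $L^2$ norm. We show that this gain holds for every solution with $s>3/2$, over an arbitrary bottom. Moreover no averaging in space is needed: the gain holds in $L^\infty_xL^2_t$, and along every Lipschitz curve. We also prove that a solution can gain more only if it is locally smoother at every time.
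\end{abstract}

\maketitle

\section{Introduction}

We study an irrotational perfect fluid in the plane, subject to gravity and surface tension. At time $t\in[0,T]$ it occupies
$$\Omega_t=\{(x,y)\in\mathcal O:\ y<\eta(t,x)\},$$
where $\mathcal O\subset\xR^2$ is a fixed connected open set. The bottom is only required to stay away from the surface:
\begin{itemize}
\item[(H)] There is $h>0$ such that $\{y>\eta(t,x)-h\}\subset\mathcal O$ for all $t\in[0,T]$.
\end{itemize}
This is the strip condition of \cite{ABZ1}, since the points above the surface can be added to $\mathcal O$ without changing the fluid domains. Infinite depth is allowed.

Let $\psi$ be the trace of the velocity potential on the surface, and let $G(\eta)$ be the Dirichlet-Neumann operator, defined variationally as in \cite[\S2]{ABZ1}. The equations are
\begin{equation}\label{system}
\left\{\begin{aligned}
&\eta_t=G(\eta)\psi,\\
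&\psi_t+g\eta-H(\eta)+\frac12\psi_x^2-\frac12\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}=0,
\end{aligned}\right.
\qquad H(\eta)=\p_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}.
\end{equation}

A Kato smoothing effect for this problem was discovered by Christianson, Hur and Staffilani \cite{CHS}. Alazard, Burq and Zuily \cite{ABZ1} then proved that, for $s>5/2$, every solution in $C^0([0,T];H^{s+1/2}\times H^s)$ satisfies
\begin{equation}\label{weighted}
\langle x\rangle^{-\frac12-\delta}(\eta,\psi)\in L^2\big(0,T;H^{s+\frac34}\times H^{s+\frac14}\big)\qquad(\delta>0).
\end{equation}
Related results are the microlocal smoothing effect of Zhu \cite{Zhu} and the Morawetz inequality for small waves of Alazard, Ifrim and Tataru \cite{AlIT}. The Cauchy theory has since been brought below $5/2$ \cite{PN,Ai}. It reaches $s>9/4$ for general bottoms by Nguyen \cite{Ng}, and $s>2$ in infinite depth, under a smallness condition, by Wan \cite{Wan}. To our knowledge, neither the index $5/2$ nor the weight in \eqref{weighted} had been improved.

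Our first result lowers the index by a full derivative. It also replaces \eqref{weighted} by the pointwise estimate that Kenig, Ponce and Vega \cite{KPV} proved for linear equations with constant coefficients. We write $P_\lambda$, $\lambda=1,2,4,\dots$, for the Littlewood-Paley projections.

\begin{theo}\label{main}
Let $s>3/2$ and $T>0$. Let $(\eta,\psi)\in C^0([0,T];H^{s+1/2}(\xR)\times H^s(\xR))$ be a solution of \eqref{system} satisfying {\rm(H)}, with norm at most $M$. Let $X\colon[0,T]\to\xR$ be Lipschitz, with $|X'|\le M$. Then the series
$$\sum_\lambda\big(P_\lambda\langle D\rangle^{s+\frac34}\eta\big)(t,X(t)),\qquad\sum_\lambda\big(P_\lambda\langle D\rangle^{s+\frac14}\psi\big)(t,X(t))$$
converge in $L^2(0,T)$, and their partial sums are bounded in terms of $s,g,h,T,M$ only. In particular
\begin{equation}\label{pointwise}
\operatorname*{ess\,sup}_{x\in\xR}\int_0^T\Big(\big|\langle D\rangle^{s+\frac34}\eta\big|^2+\big|\langle D\rangle^{s+\frac14}\psi\big|^2\Big)(t,x)\,dt\le C(s,g,h,T,M),
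\end{equation}
and \eqref{weighted} holds.
\end{theo}

There is no smallness assumption, and the solution need not be a limit of smooth ones. The velocity is bounded, so $X$ may be the abscissa of a fluid particle on the surface.

Our second result says that the gain $1/4$ is optimal for each individual solution.

\begin{theo}\label{converse}
Let $(\eta,\psi)$ be as in Theorem~\ref{main} and let $0<\delta<\frac1{10}\min(s-\frac32,\frac12)$. If $(\eta,\psi)\in L^2\big(0,T;H^{s+\frac34+\delta}_{loc}\times H^{s+\frac14+\delta}_{loc}\big)$, then $(\eta,\psi)(t)\in H^{s+\frac12+\delta}_{loc}\times H^{s+\delta}_{loc}$ for every $t\in[0,T]$.
\end{theo}

\begin{rema}
(i) By \eqref{pointwise}, every weight $m\in L^2(\xR)$ is admissible. No other weight is, already for the equation $f_t+i|D|^{3/2}f=0$. Indeed, the solution with data $e^{i\lambda x}\varphi(x+R+1)$, $\varphi\in C_0^\infty(-1,1)$, crosses $[-R,R]$ at speed $\frac32\lambda^{1/2}$. For bounded $m$, the integral $\int_0^T\!\int_{-R}^R|m\,|D|^{1/4}f|^2$ therefore tends to $\frac23\|\varphi\|_{L^2}^2\int_{-R}^R|m|^2$ as $\lambda\to\infty$.

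(ii) We do not reach the scaling index $s=1$. The proof uses throughout that the velocity is bounded, and we do not know whether Theorem~\ref{main} holds for $1<s\le3/2$. We also make no claim about existence of solutions.
\end{rema}

For $s\le5/2$ the velocity need not be Lipschitz, and the remainders in the paradifferential reduction of \cite{ABZ1} are no longer perturbative. We compute their quadratic part and remove it.

In \S\ref{s2} we pass to arclength, as in \cite{AmMa,CHS}. We study the Dirichlet-Neumann operator by testing against holomorphic functions, a localized form of the identity of Ablowitz, Fokas and Musslimani \cite{AFM}. In \S\ref{s3} we paralinearize the system with Alinhac's good unknown, following \cite{AM,ABZ1}. In \S\ref{s4} we apply a normal form \cite{Sh}; for its use in water waves see \cite{IT,AIT,Wan}. The remaining cubic terms lose half a derivative, which is harmless on time intervals of length $\lambda^{-1/2}$ at frequency $\lambda$, as in \cite{BGT,ABZ2}. In \S\ref{s5} we use this to prove Strichartz and maximal function bounds. That argument combines a gauge transform in the spirit of Tao \cite{Tao} with a count of wave packets in the spirit of Smith and Tataru \cite{ST}. In \S\ref{s6} the lost half derivative is recovered from these two bounds and from the smoothing estimate itself, a scheme that goes back to \cite{KPV2}.

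\section{The Dirichlet-Neumann operator}\label{s2}

From now on $(\eta,\psi)$ and $X$ are as in Theorem~\ref{main}. We set
$$\rho=s-1>\tfrac12,\qquad\gamma=\tfrac1{10}\min\big(\rho-\tfrac12,\tfrac12\big).$$
Implicit constants depend only on $s,g,h,T,M$ and on the exponents displayed. We write $L^pY$ for $L^p(0,T;Y)$. The letters $\lambda,\mu,\nu$ denote dyadic numbers. Statements indexed by $\lambda$ are proved for $\lambda\ge\lambda_0$, where $\lambda_0\ge64$ is large; they are trivial for bounded $\lambda$.

For $\lambda\ge2$ we have $P_\lambda=p(D/\lambda)$, with $p$ real, even and supported in $\frac12\le|\xi|\le2$. We put $f_\lambda=P_\lambda f$, and $f_\lambda^\pm$ denotes its part with positive or negative frequencies. When $\lambda$ is understood,
$$f^\flat=\sum_{\mu\le\lambda/64}f_\mu.$$

\subsection{The equations in arclength}
Let $B=(\eta_x\psi_x+G(\eta)\psi)/(1+\eta_x^2)$ and $V=\psi_x-B\eta_x$. We use two published facts.
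\begin{itemize}
\item For $\frac12\le a\le s$, $G(\eta)$ maps $H^a$ to $H^{a-1}$, with norm bounded in terms of $h$ and $\|\eta\|_{H^{s+1/2}}$ \cite[Theorem 3.12]{ABZ3}. By symmetry it also maps $L^2$ to $H^{-1}$.
\item For smooth $\eta,\psi$, the derivative of $G(\eta)\psi$ in the direction $\dot\eta$ is $-G(\eta)(B\dot\eta)-\p_x(V\dot\eta)$ (\cite{La}, \cite[\S2.3]{ABZ1}).
\end{itemize}
The Dirichlet form depends continuously on $\eta\in W^{1,\infty}$, as one sees by a bi-Lipschitz change of variables supported near the surface. By interpolation, $(\eta,\psi)\mapsto G(\eta)\psi$ is continuous from $H^{s+1/2}\times H^s$ to $L^2$.

Now $\eta_t\in C^0H^{s-1}$ and $\psi_t\in C^0L^2$. We may thus mollify $(\eta,\psi)$ in $x$, differentiate $\langle G(\eta)\psi,f\rangle$ in time for a test function $f$, and pass to the limit. This gives
\begin{equation}\label{etatt}
\eta_{tt}+\p_x(V\eta_t)=G(\eta)\Pi,\qquad\Pi:=\psi_t-B\eta_t=H(\eta)-g\eta-\tfrac12(V^2+B^2).
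\end{equation}

Let $\sigma$ be the arclength on the surface, measured from the point of abscissa $X(t)$. We regard all functions as functions of $(t,\sigma)$ and write $\p=\p_\sigma$. The surface is parametrized by $z(t,\sigma)\in\mathbf C$, with $\p z=e^{i\theta}$ and $\tan\theta=\eta_x$. Define $\cN$ by $\cN\varphi\,d\sigma=G(\eta)\varphi\,dx$, and set
$$q=\p\psi,\qquad U=\cN\psi.$$
Then $\Pi=\p\theta-g\eta-\frac12(q^2+U^2)$.

\begin{lemm}\label{arc}
We have $\theta\in L^\infty H^{\rho+1/2}$ and $q,U\in L^\infty H^\rho$. There is a bounded function $b$ with $\p b=U\p\theta$ such that, with $u=q-b$,
\begin{align}
&\theta_t=\p U+b\,\p\theta,\label{eth}\\
&q_t=\p\big(\p\theta+bq+\tfrac12(U^2-q^2)\big)-g\sin\theta,\label{eq}\\
&U_t+\p(uU)=\cN\Pi.\label{eU}
\end{align}
\end{lemm}

\begin{proof}
The map $x\mapsto\sigma$ has derivative $J=\sqrt{1+\eta_x^2}\in1+H^{s-1/2}$, so it preserves $H^a$ for $0\le a\le s+\frac12$. This gives the regularity.

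Suppose first that $X=0$. Then
$$\sigma_t=[\eta_t\sin\theta]_0^x-\int_0^x\eta_t\,\p_x(\sin\theta)\,dx$$
is bounded and continuous. Put $b=\eta_t\sin\theta-\sigma_t$. Then $\p b=U\p\theta$ and $z_t=(b+iU)e^{i\theta}$. Differentiating the latter identity in $\sigma$ gives \eqref{eth}.

The vector field $\p_t+V\p_x$ becomes $\p_t+u\p$, because $\sigma_t+VJ=q-b$. Moreover $\eta_t\,dx=U\,d\sigma$ and $\psi_x\,dx=q\,d\sigma$. Hence \eqref{etatt} becomes \eqref{eU}, and the identity $\psi_{xt}+\p_x(V\psi_x)=\p_x(\Pi+V^2+B^2)$ becomes \eqref{eq}.

A general $X$ translates $\sigma$ by a Lipschitz function of $t$. This adds a bounded function of $t$ to $b$.
\end{proof}

\subsection{Testing against holomorphic functions}
Write $f_\lambda^+(\sigma)=\int K_\lambda(y)f(\sigma+y)\,dy$, with $K_\lambda=\lambda K(\lambda\,\cdot)$. The function $K$ is entire, and it decays rapidly with all its derivatives in $\{\IM\zeta\le1\}$. Let $\delta_y\theta=\theta(\sigma+y)-\theta(\sigma)$. Then
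$$e^{-i\theta(\sigma)}\big(z(\sigma+y)-z(\sigma)\big)=y+E,\qquad E=\int_0^y\big(e^{i\delta_{y'}\theta}-1\big)\,dy'=O(|y|^{3/2}).$$
Fix $\chi\in C_0^\infty(\mathbf C)$ equal to $1$ near $0$.

\begin{lemm}\label{holo}
Let $f=\p\varphi-i\cN\varphi$ and
$$I_\lambda(\sigma)=\int K_\lambda(y+E)\,\chi\big(\lambda^{3/4}(y+E)\big)f(\sigma+y)\,dy.$$
For all $N$ and all $a>0$, we have $\|I_\lambda\|_{L^2}\les\lambda^{-N}\|\varphi\|_{H^1}$ and $\|I_\lambda\|_{L^\infty}\les\lambda^{-N}\|\varphi\|_{H^a}$.
\end{lemm}

\begin{proof}
Consider the function $F(z')=K_\lambda(\zeta)\chi(\lambda^{3/4}\zeta)$, where $\zeta=e^{-i\theta(\sigma)}(z'-z(\sigma))$. It is supported in a disc $\Delta_\sigma$ of radius $O(\lambda^{-3/4})$, which does not meet the bottom. On $\Omega_t\cap\Delta_\sigma$ we have $\IM\zeta\le C\lambda^{-9/8}\le1/\lambda$. Hence $\bar\p F=O(\lambda^{-N})$ there.

Let $\varphi\in H^1$ and let $\phi$ be its harmonic extension. Then $W=\phi_x-i\phi_y$ is holomorphic, and $W\,dz=f\,d\sigma$ on the surface. Green's formula gives
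$$|I_\lambda(\sigma)|=2\Big|\int_{\Omega_t}W\,\bar\p F\Big|\les\lambda^{-N}\|\nabla\phi\|_{L^2(\Omega_t\cap\Delta_\sigma)}.$$
Since $\|\nabla\phi\|_{L^2(\Omega_t)}\les\|\varphi\|_{H^1}$, this proves both bounds for $a=1$. Also $\|I_\lambda\|_{L^\infty}\les\lambda^{2}\|f\|_{H^{-1}}\les\lambda^{2}\|\varphi\|_{L^2}$. The case $0<a<1$ follows by interpolation.
\end{proof}

\begin{lemm}\label{Rest}
The function $R=\cN\Pi-|D|\Pi$ satisfies $\|R_\mu\|_{L^\infty L^\infty}\les\mu^{1-2\gamma}$. If $\|\theta\|_{L^2C^{3/4+2\gamma}}\les1$, then also $\|R_\mu\|_{L^1L^\infty}\les\mu^{1/2-2\gamma}$.
\end{lemm}

\begin{proof}
Take $\varphi=\Pi\in L^\infty H^{\rho-1/2}$ in Lemma~\ref{holo}. Then $f_\mu^+=-iR_\mu^+$, and $I_\mu-f_\mu^+$ is the pairing of $f(\sigma+\cdot)$ with $\mu e(\mu\,\cdot)$, where
$$e(y)=K(y+\widetilde E)\,\chi\big(\mu^{-1/4}(y+\widetilde E)\big)-K(y),\qquad\widetilde E(y)=\mu E(\sigma,y/\mu).$$
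Let $\frac12<\beta<1$. On $[n,n+1]$, the $C^{1+\beta}$ norm of $\widetilde E$ is $O(\langle n\rangle^2\mu^{-\beta}\|\theta\|_{C^\beta})$. By the tame product estimates, that of $e$ is $O(\langle n\rangle^{-2}\mu^{-\beta}(1+\|\theta\|_{C^\beta}))$. This bounds $e$ in the Besov space $B^a_{1,1}$ for $0<a<1+\beta$. Since $R$ is real, duality gives
$$\|R_\mu\|_{L^\infty}\les\mu^{a-\beta}\big(1+\|\theta\|_{C^\beta}\big)\|f\|_{C_*^{-a}}+\mu^{-N}.$$
We know that $f\in L^\infty H^{-1}\subset L^\infty C_*^{-3/2}$. The choice $a=\frac32$, $\beta=\frac12+2\gamma$ proves the first claim.

Under the extra hypothesis take $\beta=\frac34+2\gamma$. With $a=\frac32$ we get $R\in L^2C_*^{-3/4}$. As $\Pi\in L^2C_*^{-1/4}$, it follows that $f\in L^2C_*^{-5/4}$. We conclude by taking $a=\frac54$.
\end{proof}

\section{Paralinearization}\label{s3}

\subsection{Multilinear calculus}
We denote by $v_\mu$ any of the functions $\mu^{1/2}\theta_\mu$, $q_\mu$, $U_\mu$. We denote by $d_\mu$ any sequence bounded in $\ell^2$, uniformly in $t$ if it depends on $t$. By Lemma~\ref{arc},
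\begin{equation}\label{basic}
\|v_\mu(t)\|_{L^2}\le\mu^{-\rho}d_\mu(t),\qquad\|v_\mu(t)\|_{L^\infty}\les\mu^{-10\gamma},\qquad\|\p_tv_\mu(t)\|_{L^2}\les\mu.
\end{equation}
The letter $L$ stands for any expression
$$L(f_1,\dots,f_n)=\int\prod_jf_j(\sigma+y_j)\,dm(y),$$
where $m$ is a time-independent complex measure of mass $O(1)$. A \emph{block} at frequency $\mu$ is a multiplier $m(D/\mu)$ with $m\in C_0^\infty(\xR\setminus0)$. For $m\in C_0^\infty(\xR)$, an integration by parts gives
\begin{equation}\label{comm}
[a,m(D/\mu)]\,\p f=L(\p a,f).
\end{equation}

We say that a family $(F_\lambda)$ has \emph{degree at least $n_0$ and size $\mathsf a$} if it is a finite sum of series
$$\sum_{\mu_1\ge\dots\ge\mu_n,\ \mu_1\gtrsim\lambda}\mathsf a\,L(v_{\mu_1},\dots,v_{\mu_n}),\qquad n\ge n_0.$$
Thus $\mu_1$ is the largest frequency and $\mu_2$ the second largest. We allow extra factors $(1+\log\mu_1)^C$. They arise from summing over intermediate frequencies, and will always be absorbed by a power gain. A family is \emph{negligible} if it is $O(\lambda^{-N})$ in $L^\infty L^2$, where $N$ is fixed and large in terms of $s$.

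\begin{defi}
The class $\cC$ consists of the families of degree at least $2$ and size $\mu_1^{-1/2}$, up to negligible ones.

The class $\cQ$ consists of the sums over $\mu_1\ge\mu_2$ of bilinear Fourier multipliers acting on $(v_{\mu_1},v_{\mu_2})$, with symbols $m(\xi_1+\xi_2,\xi_1,\xi_2)$. Here $m(\xi_0,\xi_1,\xi_2)$ is supported in $\lambda/4\le|\xi_0|\le4\lambda$, and
$$|\p^\alpha m|\les\min(\lambda,\mu_2)\,\lambda^{-\alpha_0}\mu_1^{-\alpha_1}\mu_2^{-\alpha_2}.$$

The class $\cA$ of \emph{admissible} remainders is spanned by the following families and by their images under operators uniformly bounded on $L^2_\sigma$:
\begin{enumerate}
\item[(a)] families of degree at least $3$ and size $\mu_2^{1/2}$;
\item[(b)] families with $\|F_\lambda(t)\|_{L^2}\le\lambda^{-\rho}d_\lambda(t)$;
\item[(c)] the family $R^\flat\theta_\lambda$.
\end{enumerate}
We write $F\equiv F'$ if $F-F'\in\cQ+\cA$.
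\end{defi}

Put the factor of highest frequency in $L^2$ and the others in $L^\infty$. By \eqref{basic} and Lemma~\ref{Rest}, we obtain
\begin{equation}\label{crude}
\|F_\lambda\|_{L^\infty L^2}\les\lambda^{-\rho-\frac12+\gamma}\ \text{ if }F\in\cC,\qquad\|F_\lambda\|_{L^\infty L^2}\les\lambda^{\frac12-\rho-\gamma}\ \text{ if }F\in\cA.
\end{equation}
Similarly $\|F_\lambda\|_{L^\infty L^\infty}\les\lambda^{1-\gamma}$ if $F\in\cQ$.

\begin{lemm}\label{rules}
{\rm(i)} If one argument of an element of $\cQ$ is replaced by an element of $\cC$, the result is admissible.

{\rm(ii)} Any sum $\sum_{\max(\mu,\nu)\gtrsim\lambda}\min\big(1,(\nu/\mu)^{1/2}\big)L(\p b_\mu,v_\nu)$ is admissible.
\end{lemm}

\begin{proof}
(i) Let $\mu$ be the frequency of the replaced argument and $\nu$ that of the other one. The size is $O(\min(\mu,\nu)\mu^{-1/2})=O(\min(\mu,\nu)^{1/2})$, and at least two factors have frequency $\gtrsim\min(\mu,\nu)$. The negligible part gives a term of type (b).

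(ii) The function $\p b_\mu=P_\mu(U\p\theta)$ is a sum of terms $\kappa^{1/2}L(v_{\kappa'},v_\kappa)$ with $\max(\kappa,\kappa')\gtrsim\mu$. If $\kappa\gg\mu$, then $\kappa'\sim\kappa$ and the size is at most $\kappa^{1/2}\les\mu_2^{1/2}$. Otherwise the size is $O(\min(\mu,\nu)^{1/2})$, and $\mu_2\gtrsim\min(\mu,\nu)$.
\end{proof}

\subsection{Paralinearization of the Dirichlet-Neumann operator}
Let $\cH=-i\operatorname{sgn}D$. The good unknowns are
$$\widetilde q_\lambda=q_\lambda-U^\flat\theta_\lambda,\qquad\widetilde U_\lambda=U_\lambda+q^\flat\theta_\lambda.$$

\begin{prop}\label{DN}
We have $U_\lambda-\cH q_\lambda\in\cC$ and $\lambda^{3/2}(\widetilde U_\lambda-\cH\widetilde q_\lambda)\equiv0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{holo} with $\varphi=\psi$, so that $f=q-iU$. Expand $K_\lambda(y+E)$ in powers of $E$, and $E$ in powers of $\delta\theta$. We have $\lambda|E|\les\lambda^{-1/2}|\lambda y|^{3/2}$ and $|\delta_y\theta|\les|y|^{1/2}$. So we may stop at a large finite order, and then remove the cutoff, with a negligible error. Up to this error, $f_\lambda^+$ is a linear combination of the terms
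$$\int K_\lambda^{(n)}(y)\prod_{j=1}^n\Big(\int_0^y(\delta_{y'}\theta)^{m_j}\,dy'\Big)f(\sigma+y)\,dy,\qquad n,m_j\ge1.$$
Decompose each factor dyadically. Since $\delta_y\theta_\mu=\mu^{-1/2}\min(1,\mu|y|)L(v_\mu)$, a factor $\theta_\mu$ contributes to the size the quantity $\mathsf a(\mu)=\mu^{-1/2}\min(1,\mu/\lambda)$. It satisfies
\begin{equation}\label{amu}
\mathsf a(\mu)\le\max(\mu,\lambda)^{-1/2},\qquad\mathsf a(\mu)\le\lambda^{-1}\min(\mu,\lambda)^{1/2}.
\end{equation}
The spectrum of $K_\lambda$ lies in $|\xi|\sim\lambda$. Hence the integral vanishes if all the frequencies are $\ll\lambda$. It also vanishes if the frequency of $f$ is much larger than $\lambda$ and than all those of $\theta$. The first bound in \eqref{amu} now gives $f_\lambda^+\in\cC$. As $q$ and $U$ are real, this is the first assertion.

By \eqref{amu}, the terms with two or more factors $\theta$ belong to $\lambda^{-3/2}\cA$. The remaining term is bilinear. If $\xi$ and $\zeta$ are the frequencies of $f$ and $\theta$, its symbol is
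$$i\,\frac{r(\xi+\zeta)-r(\xi)-\zeta r'(\xi)}{\zeta},\qquad r(\xi)=\xi\,p(\xi/\lambda)\mathbf 1_{\xi>0}.$$
Split $f=f^\flat+\sum_{\nu>\lambda/64}(f_\nu^++f_\nu^-)$.
\begin{itemize}
\item Since $f_\nu^+\in\cC$, the second bound in \eqref{amu} shows that the $f_\nu^+$ contribute an element of $\lambda^{-3/2}\cA$.
\item For $f_\nu^-$ the symbol is $ir(\xi+\zeta)/\zeta$, with $\zeta\gtrsim\nu$. This gives an element of $\lambda^{-3/2}\cQ$.
\item For $f^\flat$ the symbol is again $ir(\xi+\zeta)/\zeta$. It differs from the symbol of $if^\flat\theta_\lambda^+$ by $\xi/\lambda$ times a smooth symbol of order $0$, which also gives an element of $\lambda^{-3/2}\cQ$.
\end{itemize}
Thus $\lambda^{3/2}(f_\lambda^+-if^\flat\theta_\lambda^+)\equiv0$. Since $f_\lambda-if^\flat\theta_\lambda=\widetilde q_\lambda-i\widetilde U_\lambda$, the second assertion follows.
\end{proof}

\subsection{Paralinearization of the full system}
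Let $\cD_\lambda=\p_t+u^\flat\p$.

\begin{prop}\label{para}
We have $\lambda^{1/2}(\cD_\lambda\theta_\lambda-\p\widetilde U_\lambda)\equiv0$ and $\cD_\lambda\widetilde q_\lambda\equiv\p^2\theta_\lambda$.
\end{prop}

\begin{proof}
\textbf{a)} The difference $\lambda^{1/2}(P_\lambda(b\,\p\theta)-b^\flat\p\theta_\lambda)$ is of the form in Lemma~\ref{rules}(ii). For the part $b^\flat$ this follows from \eqref{comm}. For $\mu>\lambda/64$ it follows from $b_\mu=\mu^{-1}L(\p b_\mu)$, since only frequencies $\nu\les\mu$ of $\theta$ contribute. So \eqref{eth} yields
\begin{equation}\label{th2}
\cD_\lambda\theta_\lambda-\p U_\lambda-q^\flat\p\theta_\lambda\in\lambda^{-1/2}\cA.
\end{equation}
As $\lambda^{1/2}(\p q^\flat)\theta_\lambda\in\cQ$, the first claim follows.

\textbf{b)} We turn to \eqref{eq}. The gravity term is of type (b). Bony's decomposition, together with \eqref{comm} and Lemma~\ref{rules}(ii) for the terms containing $b$, gives
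$$\tfrac12P_\lambda\p(U^2-q^2)\equiv U^\flat\p U_\lambda-q^\flat\p q_\lambda,\qquad P_\lambda\p(bq)\equiv b^\flat\p q_\lambda+q^\flat\p b_\lambda.$$
Moreover $\p b_\lambda-U^\flat\p\theta_\lambda$ is bilinear of size $\mu_2^{1/2}$, so its product with $q^\flat$ is admissible. Hence
$$\cD_\lambda q_\lambda\equiv\p^2\theta_\lambda+U^\flat(\p U_\lambda+q^\flat\p\theta_\lambda).$$
With \eqref{th2}, this gives $\cD_\lambda\widetilde q_\lambda\equiv\p^2\theta_\lambda-(\cD_\lambda U^\flat)\theta_\lambda$.

\textbf{c)} By \eqref{eU},
$$\cD_\lambda U^\flat=R^\flat+|D|\p\theta^\flat-g|D|\eta^\flat-\tfrac12|D|(q^2+U^2)^\flat+\big(u^\flat\p U^\flat-\p(uU)^\flat\big).$$
Multiply by $\theta_\lambda=\lambda^{-1/2}v_\lambda$. The first three terms give respectively a term of type (c), an element of $\cQ$, and a term of type (b).

Write $u=q-b$ in the last term and use \eqref{comm}. The part containing $b$ is a sum of terms $L(\p b_\mu,U_\nu)$, with $\mu\les\lambda$ or $\mu\sim\nu$. After multiplication by $\theta_\lambda$, Lemma~\ref{rules}(ii) applies, to $v_\lambda$ in the first case and to $U_\nu$ in the second.

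What is left is bilinear of size $\min(\lambda,\kappa)$, where $\kappa$ is the larger of its two frequencies. Its product with $\theta_\lambda$ is cubic of size $\min(\lambda,\kappa)^{1/2}\les\mu_2^{1/2}$.
\end{proof}

\section{Symmetrization and normal form}\label{s4}

\subsection{Symmetrization}
Introduce
$$w_\lambda=|D|^{1/2}\theta_\lambda+i\widetilde q_\lambda.$$
By \eqref{comm} and Lemma~\ref{rules}(ii), $[u^\flat\p,|D|^{1/2}]\theta_\lambda\equiv0$. Since $\p\cH=|D|$, Propositions~\ref{DN} and~\ref{para} give
\begin{equation}\label{weq}
N_\lambda:=(\cD_\lambda+i|D|^{3/2})w_\lambda\in\cQ+\cA.
\end{equation}
Modulo $\cC$, each $v_\lambda$ is a sum of blocks applied to $w_\lambda$ and $\overline{w_\lambda}$. From \eqref{weq}, \eqref{crude} and Bernstein's inequality we also get
\begin{equation}\label{wsup}
\|w_\mu\|_{L^\infty L^\infty}\les\mu^{-\gamma},\qquad\|(\p_t+i|D|^{3/2})w_\mu\|_{L^\infty L^\infty}\les\mu^{1-\gamma}.
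\end{equation}

\subsection{Removal of the quadratic terms}
Consider the operator
$$\cL_\lambda=\p_t+u^\flat\p+\tfrac12(\p u^\flat)+i|D|^{3/2},$$
whose spatial part is skew-symmetric.

\begin{prop}\label{NF}
There is $\widetilde w_\lambda\in w_\lambda+\cC$, with spectrum in $\lambda/4\le|\xi|\le4\lambda$, such that $\cL_\lambda\widetilde w_\lambda\in\cA$.
\end{prop}

\begin{proof}
We have $(\p u^\flat)w_\lambda\equiv0$, so $\cL_\lambda w_\lambda\in\cQ+\cA$. By Lemma~\ref{rules}(i), we may take the arguments of the quadratic part to be $w^{[1]}:=w$ and $w^{[-1]}:=\overline w$. The terms with $\mu_2<\lambda_0$ are of type (b). Let $Q(w^{[\epsilon_1]}_{\mu_1},w^{[\epsilon_2]}_{\mu_2})$ be one of the other terms, and set $\mu_*=\max(\lambda,\mu_1)$ and
$$\Omega=|\xi_1+\xi_2|^{3/2}-\epsilon_1|\xi_1|^{3/2}-\epsilon_2|\xi_2|^{3/2}.$$
For $0<a\le a'$ we have $(a+a')^{3/2}-a^{3/2}-a'^{3/2}\gtrsim a\,a'^{1/2}$. Therefore $|\Omega|\gtrsim\min(\lambda,\mu_2)\mu_*^{1/2}$ for all choices of signs.

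Let $C$ be the bilinear multiplier obtained by dividing the symbol of $Q$ by $i\Omega$. Take as independent variables the smallest of the three frequencies and one of the other two. One then sees that the symbol of $C$ satisfies the bounds defining $\cQ$, with $\mu_*^{-1/2}$ in place of $\min(\lambda,\mu_2)$. Expanding it in Fourier series, we write $C$ as a rapidly convergent sum of operators
$$(f_1,f_2)\mapsto\mu_*^{-1/2}\,\sP_0(\sP_1f_1\cdot\sP_2f_2),$$
where $\sP_0,\sP_1,\sP_2$ are blocks at frequencies $\lambda,\mu_1,\mu_2$.

The vector field $\cD_{\mu_*}$ obeys the Leibniz rule. By \eqref{comm}, each of the operators
$$\cD_\lambda\sP_0-\sP_0\cD_{\mu_*},\qquad\cD_{\mu_*}\sP_j-\sP_j\cD_{\mu_j}\quad(j=1,2)$$
has the form $\sum_{\mu\le\mu_*}L(\p u_\mu,\cdot)$. Indeed, in the terms not covered by \eqref{comm}, the derivative falls on a function of frequency $O(\mu)$ and $u_\mu=\mu^{-1}L(\p u_\mu)$. Omitting the signs $\epsilon_j$, we obtain
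\begin{multline*}
\cL_\lambda C(w_{\mu_1},w_{\mu_2})=Q(w_{\mu_1},w_{\mu_2})+C(N_{\mu_1},w_{\mu_2})+C(w_{\mu_1},N_{\mu_2})\\
+\mu_*^{-1/2}\sum_{\mu\le\mu_*}L(\p u_\mu,w_{\mu_1},w_{\mu_2}).
\end{multline*}

We check that, once summed, all terms on the right but the first are admissible.
\begin{itemize}
\item In the last sum write $u=q-b$. The part with $q$ has size $\mu\mu_*^{-1/2}\le\mu^{1/2}$, and two factors have frequency $\gtrsim\mu$. The part with $b$ is covered by Lemma~\ref{rules}(ii).
\item A term of the $\cQ$ part of $N_{\mu_j}$, with frequencies $\nu_1\ge\nu_2$, gives a term of degree at least $3$ and size $\mu_*^{-1/2}\min(\mu_j,\nu_2)\le\nu_2^{1/2}$.
\item By \eqref{crude} and Bernstein's inequality, the $\cA$ part of $N_{\mu_j}$ gives $O(\mu_*^{-\rho-\gamma})$ in $L^\infty L^2$. The sum of these terms is of type (b).
\end{itemize}
It remains to set $\widetilde w_\lambda=w_\lambda-\sum C(w_{\mu_1},w_{\mu_2})$.
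\end{proof}

By \eqref{basic} and \eqref{crude},
\begin{equation}\label{tw}
\|\widetilde w_\lambda(t)\|_{L^2}\le\lambda^{-\rho}d_\lambda(t),\qquad\|\cL_\lambda\widetilde w_\lambda\|_{L^\infty L^2}\les\lambda^{\frac12-\rho-\gamma},\qquad\|\p_t\widetilde w_\lambda\|_{L^\infty L^2}\les\lambda.
\end{equation}

\section{A priori estimates}\label{s5}

The goal of this section is the following result.

\begin{prop}\label{SM}
We have $\|v_\lambda\|_{L^2L^\infty}\les\lambda^{\frac14-\rho+\gamma}$ and $\|v_\lambda\|_{L^2_\sigma L^\infty_t}\les\lambda^{-2\gamma}$.
\end{prop}

We obtain it by iterating a lemma.

\begin{lemm}\label{step}
Let $\frac14<\alpha\le\frac12$, and assume that $\|v_\mu\|_{L^2L^\infty}\les\mu^{\alpha-1/2}$ for all $\mu$. Set $\Lambda=\lambda^{6\alpha/(8\alpha+1)}$. Then
$$\|\widetilde w_\lambda\|_{L^2L^\infty}+\lambda^{-1/4}\|\widetilde w_\lambda\|_{L^2_\sigma L^\infty_t}\les\Lambda^{1/2}\lambda^{-\rho}\log\lambda.$$
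\end{lemm}

\begin{proof}[Proof of Proposition~\ref{SM} given Lemma~\ref{step}]
The function $v_\lambda$ is a sum of blocks applied to $\widetilde w_\lambda$ and its conjugate, plus a remainder $r_\lambda\in\cC$ of frequency $\sim\lambda$. By \eqref{crude} and Bernstein's inequality, $\|r_\lambda\|_{L^\infty L^\infty}\les\lambda^{\gamma-\rho}$. By \eqref{basic} and \eqref{tw}, $\|\p_tr_\lambda\|_{L^\infty L^2}\les\lambda$. Sobolev's inequality in time then gives
$$\|r_\lambda\|_{L^2_\sigma L^\infty_t}\les\big(\lambda\cdot\lambda^{-\rho-\frac12+\gamma}\big)^{1/2}\le\lambda^{-2\gamma}.$$
The hypothesis of the lemma holds for $\alpha=\frac12$. If it holds for $\alpha$, then, as $\rho>\frac12$, it holds for $3\alpha/(8\alpha+1)$. The iterates of this map decrease to $\frac14$. After finitely many steps $\Lambda\le\lambda^{1/2+\gamma}$, which gives both estimates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
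Put $f=\widetilde w_\lambda$ and $n=\Lambda^2\lambda^{-1/2}$. Note that
$$\lambda^{1/2}\le\Lambda\le\lambda^{3/5},\qquad\Lambda\le n=\lambda\Lambda^{-1/(4\alpha)}.$$
In $\cL_\lambda$ we may replace $|D|^{3/2}$ by $\omega(D)$. Here $\omega(\xi)=\lambda^{3/2}\omega_1(\xi/\lambda)$, where $\omega_1\in C_0^\infty$ is real and equals $|\xi|^{3/2}$ for $\frac18\le|\xi|\le8$. Below, $\xi$ is a parameter with $\lambda/5\le|\xi|\le5\lambda$. We write $a=O_\xi(A)$ if $|\p_\xi^ja|\les A\lambda^{-j}$ for every $j$.

\smallbreak\noindent\textbf{a) The transport velocity.}
For $\mu\ge\lambda_0$ write $u_\mu=\IM w_\mu+\ell_\mu$. Then
$$\p\ell_\mu=\p\Big(\theta_\mu\sum_{\nu\le\mu/64}U_\nu\Big)-P_\mu(U\p\theta)$$
is bilinear of size $\mu_2^{1/2}$. Its terms with both frequencies $\sim\nu\gg\mu$ can also be estimated by Bernstein's inequality from $L^1$. Thus
$$\|\p\ell_\mu\|_{L^1L^\infty}\les\mu^{2\alpha-\frac12}+\sum_{\nu\ge\mu}\min\big(\nu^{2\alpha-\frac12},\mu\nu^{-\frac12}\big)\les\mu^{1-\frac1{4\alpha}}.$$
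The same computation at fixed time, with $\alpha=\frac12$, gives $\|\p\ell_\mu\|_{L^\infty L^\infty}\les\mu^{1/2}$. Set
$$u^w=\sum_{\lambda_0\le\mu\le\lambda/64}\IM w_\mu,\qquad\ell=u^\flat-u^w,\qquad\varpi(t)=\sup_{\sigma,\ |y|\le1/\Lambda}|\delta_y\ell|.$$
Summing over $\mu$, we find
\begin{equation}\label{osc}
\|\p\ell\|_{L^\infty L^\infty}\les\lambda^{1/2},\qquad\lambda\int_0^T\varpi\,dt\les\lambda\sum_\mu\min\Big(1,\frac\mu\Lambda\Big)\mu^{-\frac1{4\alpha}}\les n.
\end{equation}

\smallbreak\noindent\textbf{b) The gauge.}
Define
$$\Theta(t,\sigma,\xi)=\frac i2\sum_{\lambda_0\le\mu\le\lambda/64}\big(m_+(\xi,D)w_\mu-m_-(\xi,D)\overline{w_\mu}\big),$$
where
$$m_\pm(\xi,\zeta)=\frac{\xi+\zeta/2}{\omega(\xi+\zeta)-\omega(\xi)\mp|\zeta|^{3/2}}.$$
As symbols on $|\zeta|\sim\mu$, the $m_\pm$ are $O_\xi(\lambda^{1/2}/\mu)$. The sum $m_+(\xi,\zeta)+m_-(\xi,-\zeta)$ is $O_\xi(\lambda^{-1/2})$, because the two denominators are opposite up to $O(\lambda^{-1/2}\mu^2)$. With \eqref{wsup}, this yields
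\begin{gather}
\p\Theta=O_\xi(\lambda^{1/2}),\qquad\RE\Theta=O_\xi(\lambda^{-1/2}),\label{Th1}\\
\Theta_t+i\big(\omega(\xi+D)-\omega(\xi)\big)\Theta+i\xi u^w+\tfrac12\p u^w=O_\xi(\lambda^{1/2}).\label{Th2}
\end{gather}

\smallbreak\noindent\textbf{c) Wave packets.}
Fix a real $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi^2=1$. For $x\in\xR$ set
$$\phi_{x,\xi}(t,\sigma)=e^{i\xi\sigma+\Theta(t,\sigma,\xi)}\varphi\big(\Lambda(\sigma-x)\big).$$
The convolution kernel of $\omega(D)$ is $O(\lambda^{5/2}\langle\lambda y\rangle^{-N})$. By \eqref{Th1},
$$e^{\delta_y\Theta}\varphi(\cdot+\Lambda y)=\varphi+\varphi\,\delta_y\Theta+\Lambda y\varphi'+O_\xi\big(\Lambda^2y^2\langle\lambda y\rangle^C\big),$$
and the error vanishes unless $\sigma$ or $\sigma+y$ is within $1/\Lambda$ of $x$. Its contribution to $\omega(D)\phi_{x,\xi}$ has size $\lambda^{3/2}(\Lambda/\lambda)^2=n$. Using \eqref{Th2} and $u^\flat=O(1)$, we obtain
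\begin{equation}\label{packet}
\big(\cL_\lambda+\omega'(\xi)\p_x\big)\phi_{x,\xi}=i\big(\omega(\xi)+\xi\ell(t,x)\big)\phi_{x,\xi}+e^{i\xi\sigma+\Theta}a,
\end{equation}
with $a=O_\xi\big((n+\lambda\varpi(t))\langle\Lambda(\sigma-x)\rangle^{-N}\big)$. The term $\lambda\varpi$ comes from replacing $\ell(t,\sigma)$ by $\ell(t,x)$.

\smallbreak\noindent\textbf{d) The wave packet transform.}
If $a=O_\xi(\langle\Lambda(\sigma-x)\rangle^{-N})$, then
\begin{equation}\label{bessel}
\Big\|\Lambda^{1/2}\int f\,\overline{e^{i\xi\sigma+\Theta}a}\,d\sigma\Big\|_{L^2_{x,\xi}}\les\|f\|_{L^2}.
\end{equation}
To see this, factor out the bounded quantity $e^{\Theta(t,x,\xi)}$. By \eqref{Th1}, the factor $e^{\Theta(t,\sigma,\xi)-\Theta(t,x,\xi)}$ can be absorbed in $a$. A Fourier series in $\xi/\lambda$ then reduces us to amplitudes independent of $\xi$, for which \eqref{bessel} is Plancherel's theorem.

Let $\cT f=\Lambda^{1/2}\int f\,\overline{\phi_{x,\xi}}\,d\sigma$. By skew-symmetry, \eqref{packet}, \eqref{bessel} and \eqref{tw},
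$$\big\|\big(\p_t+\omega'(\xi)\p_x+i(\omega(\xi)+\xi\ell(t,x))\big)\cT f\big\|_{L^2_{x,\xi}}\les(n+\lambda\varpi(t))\lambda^{-\rho}.$$
By \eqref{osc}, we can split $[0,T]$ into $O(n)$ intervals $I$ with $\int_I(n+\lambda\varpi)\,dt\le1$. The coefficient $\omega+\xi\ell$ is real. So on each $I$, integration along the characteristics gives
$$|\cT f(t,x+t\omega'(\xi),\xi)|\le G_I(x,\xi),\qquad\|G_I\|_{L^2}\les\lambda^{-\rho}.$$

To recover $f$, take a smooth $\chi_0$ equal to $1$ for $\frac14\le|\xi|\le4$ and supported in $\frac15\le|\xi|\le5$. The operator $f\mapsto\frac{\Lambda^{1/2}}{2\pi}\iint\chi_0(\xi/\lambda)\phi_{x,\xi}\,\cT f\,dx\,d\xi$ has kernel
$$\frac{\Phi(\Lambda(\sigma-\sigma'))}{2\pi}\int e^{i\xi(\sigma-\sigma')}e^{\Theta(t,\sigma,\xi)+\overline{\Theta(t,\sigma',\xi)}}\chi_0(\xi/\lambda)\,d\xi,$$
where $\Phi\in C_0^\infty$ and $\Phi(0)=1$. By \eqref{Th1} and integration by parts in $\xi$, this differs from the kernel of $\chi_0(D/\lambda)$ by $O(\Lambda\langle\lambda(\sigma-\sigma')\rangle^{-2})$. Therefore, for $t\in I$,
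$$|f|\les\mathcal KG_I+\Lambda\langle\lambda\,\cdot\rangle^{-2}*|f|,\qquad\mathcal KG(t,\sigma)=\Lambda^{1/2}\iint_{|\sigma-x-t\omega'(\xi)|\le1/\Lambda}G\,dx\,d\xi.$$
The convolution kernel has mass $O(\Lambda/\lambda)$, and the two norms of $f$ under consideration are finite by \eqref{tw}. So the convolution can be absorbed.

\smallbreak\noindent\textbf{e) Counting tubes.}
The kernel of $\mathcal K\mathcal K^*$ is bounded by a constant times the measure of
$$\{\xi:\ |\sigma-\sigma'-(t-t')\omega'(\xi)|\le2/\Lambda\}.$$
Since $\omega''\sim\lambda^{-1/2}$, this measure is $O(\min(\lambda,\lambda^{1/2}\Lambda^{-1}|t-t'|^{-1}))$. It vanishes unless $|\sigma-\sigma'|\les\lambda^{1/2}|t-t'|+1/\Lambda$. Hence it is also $O(\lambda\langle\Lambda(\sigma-\sigma')\rangle^{-1})$, and supported in $|\sigma-\sigma'|\les\lambda^{1/2}$. Young's inequality gives
$$\|\mathcal K\|^2_{L^2\to L^2_tL^\infty_\sigma}\les\lambda^{1/2}\Lambda^{-1}\log\lambda,\qquad\|\mathcal K\|^2_{L^2\to L^2_\sigma L^\infty_t}\les\lambda\Lambda^{-1}\log\lambda.$$
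Adding the squares of the norms over the $O(\Lambda^2\lambda^{-1/2})$ intervals proves the lemma.
\end{proof}

\section{The Kato smoothing effect}\label{s6}

\subsection{Reduction to an estimate in arclength}
Let $k_\lambda$ be the largest of the three numbers
$$\lambda^{\rho+\frac14}\sup_\sigma\|v_\lambda(\cdot,\sigma)\|_{L^2(0,T)}.$$

\begin{prop}\label{kato}
We have $\sum k_\lambda^2\les1$. Moreover, for each $m\in C_0^\infty(\xR\setminus0)$ and each of the three choices of $v$, the series $\sum_\lambda\lambda^{\rho+1/4}(m(D/\lambda)v_\lambda)(t,0)$ converges in $L^2(0,T)$, with partial sums $O(1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} given Proposition~\ref{kato}]
For $\lambda\ge2$ we may replace $\langle D\rangle$ by $|D|$, since the errors are $O(\lambda^{-5/4})$ in $L^\infty$. In the variable $x$ we have $|D|^{s+1/4}P_\lambda\psi=\cH|D|^{\rho+1/4}P_\lambda\psi_x$ and $|D|^{s+3/4}P_\lambda\eta=\cH|D|^{\rho+3/4}P_\lambda\eta_x$. Also $\psi_x\,dx=q\,d\sigma$ and $\eta_x\,dx=\sin\theta\,d\sigma$. So the values at $x=X(t)$ are
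$$\lambda^{\rho+\frac14}\int\lambda\Gamma_1(\lambda x(\sigma))\,q\,d\sigma,\qquad\lambda^{\rho+\frac34}\int\lambda\Gamma_2(\lambda x(\sigma))\sin\theta\,d\sigma.$$
Here $\Gamma_1,\Gamma_2$ are Schwartz functions with spectrum in an annulus, and $x(\sigma)=\int_0^\sigma\cos\theta$.

Let $c=\cos\theta(t,0)$, which is bounded below. Write $x(\sigma)=c\sigma+O(|\sigma|^{3/2})$, and expand both integrals in powers of $\theta(t,\sigma)-\theta(t,0)$, as in the proof of Proposition~\ref{DN}. For the second one, an integration by parts shows that the linear term is $c^{-1}\lambda^{\rho+3/4}\int\lambda\Gamma_2(\lambda c\sigma)\theta\,d\sigma$. The two linear terms are thus
\begin{equation}\label{lin}
c^{-\rho-\frac54}\Big(\cH|D|^{\rho+\frac14}p\big(\tfrac D{c\lambda}\big)q\Big)(t,0),\qquad c^{-\rho-\frac{11}4}\Big(\cH|D|^{\rho+\frac34}p\big(\tfrac D{c\lambda}\big)\theta\Big)(t,0).
\end{equation}
The Taylor remainder is $O(\lambda^{-N})$. By \eqref{amu} and the support argument following it, all the other terms are $\lambda^{\rho+1/4}$ times expressions of degree at least $2$ and size $\mu_1^{-1/2}$. Their kernels depend on $t$ through $\theta(t,0)$, but have majorants independent of $t$. Put the factor of highest frequency in $L^\infty_\sigma L^2_t$ and the others in $L^\infty$. Since $k_\nu\les1$, these terms are $O(\lambda^{-1/4})$ in $L^2(0,T)$, hence summable.

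Finally, sum \eqref{lin} over $\lambda_1\le\lambda\le\lambda_2$. The sum of the cutoffs telescopes. Replacing $p(D/c\lambda)$ by $p(D/\lambda)$ therefore changes the result by $O(\sum_{\nu\sim\lambda_1}k_\nu+\sum_{\nu\sim\lambda_2}k_\nu)$ in $L^2(0,T)$. After this replacement we have the series of Proposition~\ref{kato}, multiplied by bounded functions of $t$.

This proves the first assertion. Taking $X$ constant and passing to the weak limit gives \eqref{pointwise}. Then \eqref{weighted} follows, because $\langle x\rangle^{-1/2-\delta}\in L^2$ and its commutator with $\langle D\rangle^a$ has order $a-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{kato}}
We begin with a linear estimate.

\begin{lemm}\label{linear}
If $f$ has spectrum in $\lambda/4\le|\xi|\le4\lambda$, then
$$\|f\|_{L^\infty L^2}+\lambda^{1/4}\|f\|_{L^\infty_\sigma L^2_t}\les\|f(0)\|_{L^2}+\|\cL_\lambda f\|_{L^1L^2}.$$
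\end{lemm}

\begin{proof}
The first bound follows from skew-symmetry. For the second, note that $\cL_\lambda$ preserves the sign of the frequencies of $f$. By symmetry we may assume that they are positive. Then
\begin{equation}\label{flux}
\p_t|f|^2+\p\big(u^\flat|f|^2+j\big)=2\RE(\overline f\,\cL_\lambda f),
\end{equation}
where $j$ is the sesquilinear multiplier with symbol $(\xi^{3/2}-\xi'^{3/2})/(\xi-\xi')$, applied to $(f,f)$. On the spectrum of $f$, this symbol can be written $\lambda^{1/2}(\frac12+m(\xi/\lambda,\xi'/\lambda))$, with $m\in C_0^\infty(\xR^2)$ and $m\ge0$.

Let $a(\sigma)=\langle\varepsilon\lambda(\sigma-\sigma_0)\rangle^{-1}$. In the kernel representation of $\int a^2j$, replace $a(\sigma)^2$ by $a(\sigma+y)a(\sigma+y')$. The error is $O(\varepsilon\lambda^{1/2}\|af\|_{L^2}^2)$. By Plancherel's theorem, the main term is at least $\frac12\lambda^{1/2}\|af\|_{L^2}^2$. So for a small fixed $\varepsilon$ and large $\lambda$,
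$$\int a^2\big(u^\flat|f|^2+j\big)\,d\sigma\ge\tfrac14\lambda^{1/2}\|af\|_{L^2}^2\gtrsim\lambda^{-1/2}|f(t,\sigma_0)|^2,$$
the last step by frequency localization. It remains to multiply \eqref{flux} by $\arctan(\varepsilon\lambda(\sigma-\sigma_0))$ and integrate.
\end{proof}

\noindent\textbf{a) The dyadic estimate.}
We claim that every $F\in\cA$ satisfies
\begin{equation}\label{A2}
\lambda^\rho\|F_\lambda\|_{L^1L^2}\les d_\lambda+\lambda^{-\gamma}\sum_{\nu\gtrsim\lambda}(\lambda/\nu)^\rho k_\nu.
\end{equation}
For type (b) this is Minkowski's inequality. For type (c), Proposition~\ref{SM} shows that $\|\theta\|_{L^2C^{3/4+2\gamma}}\les1$. Lemma~\ref{Rest} then bounds the left side by $\lambda^{-2\gamma}$. For type (a), H\"older's inequality gives
$$\|L(v_{\mu_1},\dots,v_{\mu_n})\|_{L^1L^2}\les\|v_{\mu_1}\|_{L^\infty_\sigma L^2_t}\|v_{\mu_2}\|_{L^2L^\infty}\|v_{\mu_3}\|_{L^2_\sigma L^\infty_t}\prod_{j\ge4}\|v_{\mu_j}\|_{L^\infty L^\infty}.$$
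By Proposition~\ref{SM}, this is $O\big(\mu_1^{-\rho-1/4}k_{\mu_1}\,\mu_2^{-1/4-2\gamma}\prod_{j\ge3}\mu_j^{-2\gamma}\big)$. Multiplying by $\mu_2^{1/2}$ and summing proves \eqref{A2}.

Now apply Lemma~\ref{linear} to $\widetilde w_\lambda$. For an element of $\cC$, put the factor of highest frequency in $L^\infty_\sigma L^2_t$. This bounds $\lambda^{\rho+1/4}$ times its $L^\infty_\sigma L^2_t$ norm by $\lambda^{-1/4}\big(1+\sum_{\nu\gtrsim\lambda}(\lambda/\nu)^\rho k_\nu\big)$. We conclude that
$$k_\lambda\les d_\lambda+\lambda^{-\gamma}\sum_{\nu\gtrsim\lambda}(\lambda/\nu)^\rho k_\nu.$$
Proposition~\ref{SM} gives the initial bound $k_\nu\les\nu^{1/2+\gamma}$, and $\frac12+\gamma<\rho$. So the sum converges, and each application of the inequality lowers the exponent by $\gamma$. After finitely many steps $k_\nu\les1$. Hence $k_\lambda\les d_\lambda+\lambda^{-\gamma}$, which is the first assertion.

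Enlarging $d_\lambda$ so that $d_\lambda\ge\lambda^{-\gamma}$, we have also obtained, with $d_\lambda$ independent of $t$,
\begin{equation}\label{final}
\|\widetilde w_\lambda\|_{L^\infty L^2}+\lambda^{1/4}\|\widetilde w_\lambda\|_{L^\infty_\sigma L^2_t}\les\lambda^{-\rho}d_\lambda.
\end{equation}

\smallbreak\noindent\textbf{b) Summation.}
At a fixed point, the dyadic pieces are almost orthogonal because they oscillate in time at different rates. The terms in $\cC$ contribute $O(\lambda^{-1/4})$. So it suffices to sum
$$g_\lambda(t)=\lambda^{\rho+1/4}(\sP_\lambda\widetilde w_\lambda)(t,0),\qquad\sP_\lambda=m(D/\lambda),\quad m\in C_0^\infty(\xR\setminus0).$$
By \eqref{final}, \eqref{tw} and Bernstein's inequality,
$$\|(\p_t+i|D|^{3/2})\widetilde w_\lambda\|_{L^\infty_\sigma L^2_t}\les\lambda^{1-\rho}.$$
Consequently
$$\|g_\lambda\|_{L^2}\les d_\lambda,\qquad\|g_\lambda\|_{L^\infty}\les\lambda^{3/4}d_\lambda,\qquad\|g_\lambda'\|_{L^2}\les\lambda^{3/2}d_\lambda.$$
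Moreover $g_\lambda=\lambda^{-3/2}G_\lambda'+O_{L^2}(\lambda^{-1/4})$, where $G_\lambda$ is defined like $g_\lambda$ with the block $i\lambda^{3/2}|D|^{-3/2}\sP_\lambda$. For $\mu\le\lambda$, an integration by parts in time, including the boundary terms, gives
$$|\langle g_\lambda,g_\mu\rangle_{L^2(0,T)}|\les(\mu/\lambda)^{3/4}d_\lambda d_\mu+\lambda^{-1/4}.$$
The right side is summable over all pairs $\mu\le\lambda$. This proves Proposition~\ref{kato}, and hence Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{converse}}
Take $X=0$, and note that $\delta<\gamma$. Set $w^0=|D|^{1/2}\theta+iq$. Compact sets in $x$ correspond to compact sets in $\sigma$, uniformly in time. By the tame product and composition estimates, the hypothesis implies $w^0\in L^2H^{\rho+1/4+\delta}_{loc}$. By \eqref{crude}, $\widetilde w_\lambda-w^0_\lambda=O(\lambda^{-\rho-1/2+\gamma})$ in $L^\infty L^2$.

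Let $\chi_1,\chi_2\in C_0^\infty(\xR)$, with $\chi_2=1$ near the support of $\chi_1$. Replace $|D|^{3/2}$ by $\omega(D)$ as in \S\ref{s5}. Then \eqref{tw} gives
$$\|\cL_\lambda(\chi_1\widetilde w_\lambda)\|_{L^2}\les\lambda^{1/2}\|\chi_2\widetilde w_\lambda\|_{L^2}+\lambda^{1/2-\rho-\gamma}.$$
Fix $t\in[0,T]$. Apply the $L^2$ estimate on an interval of length $\lambda^{-1/2}$ containing $t$, and average over the starting time. We obtain
$$\|\chi_1w^0_\lambda(t)\|_{L^2}\les\lambda^{1/4}\|\chi_2w^0_\lambda\|_{L^2L^2}+\lambda^{-\rho-\gamma}.$$
After multiplication by $\lambda^{\rho+\delta}$, the right side is square summable. Hence $w^0(t)\in H^{\rho+\delta}_{loc}$. This means that $\theta(t)\in H^{s-1/2+\delta}_{loc}$ and $q(t)\in H^{s-1+\delta}_{loc}$. Returning to the variable $x$ proves the theorem.\qed

\end{document}
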